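\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Nilpotent peripheral systems determine the link-homotopy class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Milnor's reduced peripheral system fails to classify links with four or more components up to link-homotopy. We prove that the missing information is held by the nilpotent quotients of the link group: two links, with any number of components, whose nilpotent peripheral systems are all equivalent are link-homotopic. We characterize such pairs of links in terms of string links, and in terms of surfaces in $S^3\times[0,1]$. It follows that classical links which are concordant as welded links are link-homotopic.
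\end{abstract}

\maketitle

\section*{Introduction}

Milnor drew two kinds of invariants from the group $\pi$ of a link, equipped with its meridians and longitudes. The first is the \emph{reduced peripheral system} \cite{Mi1}, designed for the classification of links up to link-homotopy. It is complete for at most three components, but not for four, as Hughes showed \cite{Hu}. Levine settled the four-component case with a refined invariant \cite{Le}. The general classification, due to Habegger and Lin \cite{HL1}, leaves the link group aside and works with string links. Audoux and Meilhan \cite{AM} later identified what the reduced peripheral system does classify, namely links seen as welded links up to self-virtualization.

The second kind \cite{Mi2} consists of the \emph{nilpotent peripheral systems}, obtained by dividing $\pi$ by the terms $\pi_q$ of its lower central series. They contain the $\bar\mu$--invariants, and their equivalence is used in \cite{CFP} as the strongest way of saying that two links have the same Milnor invariants. This leaves a basic question. Does the failure observed by Hughes come from the passage to the reduced group, or is the link-homotopy class invisible in all nilpotent quotients of the peripheral system? We show that the former is true.

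\begin{main}
For two ordered oriented links $L$ and $L'$ in $S^3$, the following conditions are equivalent:
\begin{itemize}
\item[i.] for every $q$, their $q$--nilpotent peripheral systems are equivalent;
\item[ii.] for every $k$, they are the closures of two string links having the same Milnor invariants of length $\le k$;
\item[iii.] for every $k$, they are $k$--cobordant.
\end{itemize}
When these conditions hold, $L$ and $L'$ are link-homotopic.
\end{main}

Thus \emph{links with the same Milnor invariants, in the sense of \cite{CFP}, are link-homotopic}, whatever their number of components. For a given link $L$, a single value of $q$ suffices; see Theorem \ref{thm:finite}.

Part ii compares the two usual ways of handling the indeterminacy of Milnor invariants: through isomorphisms of nilpotent groups, and through changes of the string link representing a link \cite{HL1,HL2}. The second is a priori finer, and the theorem says that they agree once all lengths are taken into account.

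Part iii is a $4$--dimensional characterization. A $k$--cobordism is a union of disjoint surfaces in $S^3\times[0,1]$ which behave as annuli modulo the $k$th lower central term. When $L'$ is trivial, the equivalence i$\Leftrightarrow$iii follows from the $k$--slice theorem of Igusa and Orr \cite{IO}, and stronger results in that case were recently obtained in \cite{IIKM}. Here no vanishing is assumed on either link.

The theorem also bears on welded knot theory. Colombari \cite[Thm.~2]{Col} proved that the $q$--nilpotent peripheral system classifies welded links up to $w_q$--concordance, an equivalence relation which is implied by welded concordance (see also \cite{Chr,AMY}). We therefore obtain the following strengthening of the theorem of Giffen and Goldsmith \cite{Gi,Go} that concordance implies link-homotopy.

\begin{cor*}
Two classical links which are concordant as welded links, or merely $w_q$--concordant for every $q$, are link-homotopic.
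\end{cor*}

In particular Hughes' links, which are related by self-virtualizations \cite{AM}, are not welded concordant.

The proof has two parts. An equivalence of $q$--nilpotent peripheral systems gives an obstruction in $H_3(\pi/\pi_q)$, the difference between the fundamental classes of the two exteriors. A surgery argument in the manner of Cochran, Gerges and Orr \cite{CGO} gives part ii as soon as this class dies in $H_3(\pi/\pi_k)$. The main work is to show that, for every link, the whole map $H_3(\pi/\pi_q)\to H_3(\pi/\pi_k)$ is zero for large $q$. For free groups this is in \cite{IO}. In general we deduce it from a resolution of length two over the graded ring associated to $\kk\pi$, for an arbitrary field $\kk$. For links with connected linking graph, this kind of result goes back to the work of Hain, Anick and Labute on Murasugi's conjecture \cite{Ha,An,La}; see also \cite{BLS}.

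\section{Nilpotent peripheral systems, string links and cobordisms}

All manifolds are smooth and oriented. Links and string links have $n$ ordered components, and homology is integral unless otherwise stated. For a group $G$ we set $G_1=G$ and $G_{q+1}=[G,G_q]$. The integers $q$ and $k$ are at least $2$.

\subsection{Peripheral systems and Milnor invariants}

Let $L$ be a link, with exterior $E$ and group $\pi=\pi_1(E)$. Joining the base point to the $i$th boundary torus $\mathbb T_i$ gives a commuting pair $x_i,\lambda_i\in\pi$, a meridian and a preferred longitude.

\begin{defi}
The \emph{$q$--nilpotent peripheral system} of $L$ is the group $\pi/\pi_q$ with the images of the pairs $(x_i,\lambda_i)$. Two such systems are \emph{equivalent} if there is a group isomorphism taking, for each $i$, the $i$th pair of the first to a simultaneous conjugate of the $i$th pair of the second.
\end{defi}

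Let $F$ be the free group on $x_1,\dots,x_n$. By \cite[Thm.~4]{Mi2},
\begin{equation}\label{eq:milnor}
\pi/\pi_q=\langle x_1,\dots,x_n\mid [x_i,l_i]\ (1\le i\le n),\ F_q\rangle,
\end{equation}
where $l_i\in F$ represents $\lambda_i$ modulo $\pi_q$.

If $G$ is the group of a string link, the meridians in the bottom disk induce isomorphisms $F/F_k\cong G/G_k$ \cite{St}. The \emph{Milnor invariants of length $\le k$} are the coefficients of degree $<k$ in the Magnus expansions of the preferred longitudes. Knowing them is the same as knowing these longitudes in $F/F_k$. We use two theorems of Habegger and Lin.
\begin{itemize}
\item String links with the same Milnor invariants of length $\le n$ are link-homotopic \cite{HL1}.
\item The invariants of length $\le k$ determine, and are determined by, the image under a homomorphism from the concordance group of string links to $\mathrm{Aut}(F/F_{k+1})$ \cite{HL2}.
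\end{itemize}

\subsection{The $k$--cobordism relation}

The following notion goes back to Cochran \cite{Coc}.

\begin{defi}
A \emph{$k$--cobordism} from $L$ to $L'$ is a union of disjoint compact connected surfaces $\Sigma_i\subset S^3\times[0,1]$, where $\Sigma_i$ joins $L_i\times\{0\}$ to $L'_i\times\{1\}$, with normal push-offs extending the preferred longitudes and satisfying the following condition. If $G$ is the group of the complement, the push-off map $\pi_1(\Sigma_i)\to G/G_k$ factors through a homomorphism $\pi_1(\Sigma_i)\to\Z$ taking both $L_i$ and $L'_i$ to $1$.
\end{defi}

The implications ii$\Rightarrow$iii$\Rightarrow$i of the Main Theorem follow from known results, as the next two lemmas show.

\begin{lemma}\label{lem:23}
If two string links $\sigma$ and $\sigma'$ have the same Milnor invariants of length $\le 2k$, their closures are $k$--cobordant.
\end{lemma}

\begin{proof}
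Let $\bar\sigma$ be the concordance inverse of $\sigma$. The invariants of length $\le2k$ of $\tau=\bar\sigma\sigma'$ vanish, hence so do those of its closure. By the $k$--slice theorem \cite{IO}, the components of this closure bound disjoint connected surfaces in $B^4$, with push-offs whose fundamental groups map to the $k$th lower central term of the group of the complement. View these surfaces as a cobordism from the trivial string link to $\tau$. Stack it with $\sigma\times[0,1]$, continue with a concordance from $\sigma\tau$ to $\sigma'$, and close up. The result is a $k$--cobordism.
\end{proof}

\begin{lemma}\label{lem:31}
Two $k$--cobordant links have equivalent $k$--nilpotent peripheral systems.
\end{lemma}

\begin{proof}
Let $V$ be the exterior of the cobordism. By the Thom isomorphism, $H_1(V)$ is freely generated by the meridians, and $H_2(V)$ is generated by the tori lying over loops of the surfaces. Now $H_1(\Sigma_i)$ is generated by $L_i$ and by loops in the kernel of $\pi_1(\Sigma_i)\to\Z$. The torus over a loop of the second kind has cyclic image in $G/G_k$, so it vanishes in $H_2(G/G_k)$.

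Thus $\pi\to G$ is an isomorphism on $H_1$, and $H_2(\pi)$ and $H_2(G)$ have the same image in $H_2(G/G_k)$. By Dwyer's theorem \cite{Dw}, these two facts imply $\pi/\pi_k\cong G/G_k$. The same holds for $L'$. A path in $\Sigma_i$ conjugates the $i$th peripheral pair of $L$ to that of $L'$ in $G/G_k$.
\end{proof}

\section{Laplacian relations}\label{sec:lap}

This section is purely algebraic. Let $\kk$ be a field, and let $T=\kk\langle X_1,\dots,X_n\rangle$ be the free algebra, graded by word length. It is a Hopf algebra in which the $X_i$ are primitive. For $a$ without constant term, we write $a=\sum_i(D_ia)X_i$. For $a$ homogeneous of degree at least $2$ and $c,d\subset\{1,\dots,n\}$, we denote by $a_{[c,d]}$ the part of $a$ made of the words whose first index is in $c$ and whose last index is in $d$.

\subsection{Laplacian systems}

\begin{defi}
A \emph{Laplacian system of level $\ell\ge2$} consists of partitions $\PP_2,\dots,\PP_\ell$ of $\{1,\dots,n\}$, where $\PP_2$ is the partition into singletons, and of elements
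\[N_{cd}=(N_{cd})_{[c,d]}\in T_j\qquad(2\le j<\ell,\quad c\ne d\in\PP_j).\]
The degree $j$ is omitted from the notation. The \emph{relations} of degree $j$ are
\[\rho_c=\sum_{d\ne c}(N_{cd}-N_{dc}),\qquad c\in\PP_j,\]
and $J^{(j)}$ is the ideal generated by the relations of degree $<j$. We require that:
\begin{itemize}
\item[(L1)] in degree $j$, either $N_{cd}=N_{dc}=0$, or neither of them lies in $J^{(j)}$;
\item[(L2)] $\PP_{j+1}$ is obtained by merging the blocks in each connected component of the graph $\Gamma_j$, which has vertex set $\PP_j$ and an edge $cd$ when $N_{cd}\neq0$;
\item[(L3)] $J^{(j)}$ is a Hopf ideal for all $j\le\ell$.
\end{itemize}
\end{defi}

The relations in a component of $\Gamma_j$ add up to zero. We discard one relation in each component, and list the remaining ones as $\rho_1,\dots,\rho_m$, of degrees $d_1,\dots,d_m$. By (L2),
\begin{equation}\label{eq:block}
\text{all first and last indices of a given $\rho_\alpha$ lie in a single block of $\PP_\ell$.}
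\end{equation}
Set $B=T/J^{(\ell)}$. The next result says that the $\rho_\alpha$ are \emph{inert} in the sense of Anick \cite{An}.

\begin{prop}\label{prop:inert}
The sequence of graded left $B$--modules
\[0\to\bigoplus_\alpha B(-d_\alpha)\to B(-1)^n\to B\to\kk\to0,\]
with maps $(b_\alpha)\mapsto(\sum_\alpha b_\alpha D_i\rho_\alpha)_i$ and $(b_i)\mapsto\sum_i b_iX_i$, is exact.
\end{prop}

Only injectivity on the left is at stake, since the rest holds for any presentation. We will test it on suitable modules. Their description by multilinearized relations is borrowed from the theory of point modules \cite{ATV}.

\subsection{Regular chains}

Let $\Omega$ be an algebraically closed field of infinite transcendence degree over $\kk$. Given $z^1,\dots,z^s\in M_r(\Omega)^n$, we evaluate elements of $T_s$ on $(z^1,\dots,z^s)$ by the rule
\[X_{i_1}\cdots X_{i_s}\longmapsto z^1_{i_1}\cdots z^s_{i_s}.\]
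A \emph{chain} of rank $r$ and length $e$ is a sequence $z=(z^1,\dots,z^e)$ such that each $\rho_\alpha$ vanishes on every $d_\alpha$ consecutive terms. Equivalently, it is a graded right $B$--module structure on $V=V_0\oplus\dots\oplus V_e$, where $V_j=\Omega^r$.

A chain is \emph{right regular} if, for every $j$, the linear map
\[y\in M_r(\Omega)^n\longmapsto\big(\rho_\alpha(z^{j-d_\alpha+1},\dots,z^{j-1},y)\big)_{d_\alpha\le j}\]
is onto. This says that the block matrix formed by the corresponding values of the $D_i\rho_\alpha$ has independent rows. It is \emph{left regular} if the mirror maps
\[y\longmapsto\big(\rho_\alpha(y,z^{j+1},\dots,z^{j+d_\alpha-1})\big)_{d_\alpha\le e-j+1}\]
are onto, and \emph{regular} if it is both. These conditions are Zariski open, and they pass to subchains of consecutive terms.

Fix $r$. By forgetting the last term, the right regular chains of length $e$ form a vector bundle over an open set of right regular chains of length $e-1$. By induction they form an irreducible variety, if there are any. The same holds on the left. Hence the set $Z_e$ of regular chains is empty or irreducible, and the two maps $Z_e\to Z_{e-1}$ which forget the first or the last term are open.

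\begin{lemma}\label{lem:extend}
If $Z_e\ne\emptyset$ for some $e\ge1$ with $e\ge d_\alpha$ for all $\alpha$, then there are regular chains of rank $r$ of all lengths.
\end{lemma}

\begin{proof}
The images of the two maps $Z_e\to Z_{e-1}$ are nonempty and open, so they meet. We get regular chains $(z^1,\dots,z^e)$ and $(z^2,\dots,z^{e+1})$. Since $d_\alpha\le e$, each equation and each regularity condition for $(z^1,\dots,z^{e+1})$ is a condition on one of these two chains. So $Z_{e+1}\neq\emptyset$.
\end{proof}

\begin{lemma}\label{lem:invert}
Assume that, in some rank, there are regular chains of all lengths. Given finitely many nonzero elements $b\in B_\ell$, there is a regular chain $z$ of length $\ell$, possibly of larger rank, such that all the matrices $b(z)$ are invertible.
\end{lemma}

\begin{proof}
Let $V$ be the module of a regular chain of length $2\ell$, and let $S=B/B_{>\ell}$. By (L3), $B$ acts on $S\otimes_\kk V$ through its coproduct. The pieces of degrees $\ell,\dots,2\ell$ of this module have a common dimension $r$, so they define a chain of length $\ell$. The submodules $S_{\ge i}\otimes V$ put this chain in block triangular form, with subchains of the initial chain on the diagonal. It is therefore regular. For $0\ne v\in V_\ell$, the component of $(1\otimes v)b$ in $S_\ell\otimes V_\ell$ is $b\otimes v\ne0$. So the regular chains of rank $r$ on which no $b$ vanishes form a nonempty open set.

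We now use Amitsur's argument for generic matrices. Choose an infinite field $\kk'$ with $\kk\subset\kk'\subset\Omega$, and a central division algebra $\Delta$ of degree $r$ over $\kk'$, for instance the generic one. Identify $\Delta\otimes_{\kk'}\Omega$ with $M_r(\Omega)$. The right regular chains with terms in $\Delta^n$ are Zariski dense among all right regular chains. This follows by induction on the length: over such a chain, the fiber of the vector bundle above is defined by linear equations over $\kk'$, so its points in $\Delta^n$ are dense in it. Our open set thus contains a chain with terms in $\Delta^n$. On this chain, each $b$ takes a nonzero value in $\Delta$, which is invertible.
\end{proof}

The special form of the relations enters in the next lemma. The point is that right and left regularity are governed by one and the same square matrix.

\begin{lemma}\label{lem:exist}
Every Laplacian system has, in some rank, regular chains of all lengths.
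\end{lemma}

\begin{proof}
At level $2$ there are no relations. Consider a system of level $\ell+1$, and call \emph{old} its relations of degree $<\ell$, and \emph{new} those of degree $\ell$. By induction, (L1) and Lemma \ref{lem:invert}, there is a chain $z$ of length $\ell$ and rank $r$, regular for the old relations, such that $M_{cd}=N_{cd}(z)$ is invertible whenever $cd$ is an edge of $\Gamma_\ell$. The other $M_{cd}$ are zero.

Given $\xi_c\in\Omega^*$ and $\eta_c\in GL_r(\Omega)$ for $c\in\PP_\ell$, replace $z^1_i$ by $\xi_cz^1_i$, and $z^\ell_i$ by $z^\ell_i\eta_c$, for all $i\in c$. By \eqref{eq:block}, the new sequence $z'$ is again a regular chain for the old relations. On it, the new relations take the values
\[\rho_c(z')=\sum_{d\ne c}(\xi_cM_{cd}\eta_d-\xi_dM_{dc}\eta_c)=(\LL\eta)_c,\]
where $\LL$ is the block matrix with
\[\LL_{cd}=\xi_cM_{cd}\quad(c\ne d),\qquad\LL_{cc}=-\sum_{d\ne c}\xi_dM_{dc}.\]
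This matrix splits along the components of $\Gamma_\ell$. We treat each component separately, so suppose that $\Gamma_\ell$ is connected, with $s$ vertices.

For a vertex $o$, let $\LL^o$ be obtained from $\LL$ by deleting the block row and column of $o$. We claim that $\LL^o$ is invertible for generic $\xi$. Order the vertices as $o=c_1,c_2,\dots,c_s$ so that each $c_j$ with $j>1$ has an earlier neighbor, and let $i(j)<j$ be the least index of a neighbor of $c_j$. Put $\xi_{c_i}=t^i$, divide the column of $c_j$ by $t^{i(j)}$, and set $t=0$. We obtain a block triangular matrix with invertible diagonal blocks $-M_{c_{i(j)}c_j}$. This proves the claim. Fix $\xi$ such that all the $\LL^o$ are invertible.

The block rows of $\LL$ add up to zero, so its kernel has dimension exactly $r$. Let the $r$ columns of $\eta=(\eta_c)$ be a basis of this kernel. Since $\LL^o$ is invertible, a vector of the kernel is determined by its block at $o$. Hence every $\eta_o$ is invertible, and $z'$ is a chain for the whole system.

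It remains to check right regularity at $j=\ell$ and left regularity at $j=1$. Let $o$ be the vertex whose relation was discarded. In both cases the old relations are already attained surjectively. So it is enough to give arbitrary values to the $\rho_c$, $c\ne o$, while keeping the old relations equal to zero.

For $j=\ell$, take $y_i=z^\ell_i\theta_c$ for $i\in c$, with arbitrary $\theta_c\in M_r(\Omega)$. The old relations vanish by \eqref{eq:block}, and the new ones are the $(\LL\theta)_c$. We conclude because $\LL^o$ is invertible.

For $j=1$, take $y_i=\theta_c\xi_cz^1_i$. Again the old relations vanish. Set $W_{cd}=\xi_cM_{cd}\eta_d$. The equation $\LL\eta=0$ reads $\sum_dW_{cd}=\sum_dW_{dc}$. The value of $\rho_c$ is therefore
\[\sum_{d\ne c}(\theta_cW_{cd}-\theta_dW_{dc})=\sum_{d\ne c}(\theta_c-\theta_d)W_{dc}=-(\theta\LL)_c\,\eta_c,\]
and we conclude in the same way.

Thus $z'$ is regular, and Lemma \ref{lem:extend} applies.
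\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:inert}]
Let $b_\alpha\in B_{e-d_\alpha}$ satisfy $\sum_\alpha b_\alpha D_i\rho_\alpha=0$ for all $i$. For a graded right $B$--module $U$, consider the maps
\[\bigoplus_\alpha U_{j-d_\alpha}\to U_{j-1}^n,\qquad(u_\alpha)\mapsto\Big(\sum_\alpha u_\alpha D_i\rho_\alpha\Big)_i.\]
If $U=V$ comes from a regular chain of length $e$, they are injective for $j\le e$; this is right regularity. The module $B\otimes_\kk V$, with the diagonal action, is filtered by the submodules $B_{\ge i}\otimes V$, whose quotients are sums of copies of $V(-i)$. So these maps are also injective for $U=B\otimes V$ and $j\le e$.

Take $0\ne v\in V_0$ and $u_\alpha=(1\otimes v)b_\alpha$. This family lies in the kernel, so $u_\alpha=0$. The component of $u_\alpha$ in $B\otimes V_0$ is $b_\alpha\otimes v$, hence $b_\alpha=0$.
\end{proof}

\section{The third homology of nilpotent link groups}

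The goal of this section is the following result, where $\pi$ is the group of an arbitrary link.

\begin{theo}\label{thm:H3}
For every $k$, the map $H_3(\pi/\pi_q)\to H_3(\pi/\pi_k)$ has finite image for $q\ge3k-3$, and is zero for $q$ large enough.
\end{theo}

\subsection{A consequence of Poincar\'e duality}

Fix a field $\kk$. Let $P=\kk\langle\!\langle X_1,\dots,X_n\rangle\!\rangle$, and let $I\subset P$ and $I_\pi\subset\kk\pi$ be the augmentation ideals. The rule $X_i\mapsto x_i-1$ maps $P$ onto the $I_\pi$--adic completion of $\kk\pi$. Let $R$ be the kernel, so that $P/(R+I^j)=\kk\pi/I_\pi^j$, and let $R^+$ be the closure of $IR+RI$. Choose a lift $Y_i\in I$ of $\lambda_i-1$, and put
\[r_i=X_iY_i-Y_iX_i\in R\cap I^2.\]
By \eqref{eq:milnor}, the $r_i$ span $R/R^+$ and generate $R$ as a closed ideal. For $\ell\ge2$, set
\[K_\ell=\Big\{\kappa\in\kk^n\ \Big|\ \sum_i\kappa_ir_i\in R^++I^\ell\Big\}.\]
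This is a decreasing sequence of subspaces, with $K_2=\kk^n$. It is a form of Dwyer's filtration \cite{Dw} of $H_2(E;\kk)$.

\begin{lemma}\label{lem:dual}
The vector $(1,\dots,1)$ lies in $K_\ell$. Moreover, for every $\kappa\in K_\ell$, there are $v_i,w_i\in P$ with constant term $\kappa_i$, such that the maps $f,g\colon I\to I$ defined by
\[f\Big(\sum_ia_iX_i\Big)=\sum_ia_iX_iv_i,\qquad g\Big(\sum_iX_ia_i\Big)=\sum_iw_iX_ia_i\]
satisfy $f(Y_i)\equiv Y_iv_i$ and $g(Y_i)\equiv w_iY_i$ modulo $R+I^{\ell-1}$.
\end{lemma}

\begin{proof}
Let $M=\kk\pi/I_\pi^{\ell-1}$, with augmentation ideal $M_+$. Regarding them as right modules, we have an exact sequence
\[H_2(E;M)\to H_2(E;\kk)\xrightarrow{\ \beta\ }H_1(E;M_+).\]
Since $I\otimes_PI=I^2$, we have
\[H_1(E;M_+)=H_1(\pi;M_+)\subset M_+\otimes_{\kk\pi}I_\pi=M_+\otimes_MM_+=I^2/(R^++I^\ell).\]
The boundary of the $2$--cell of $\mathbb T_i$ shows that, up to a sign independent of $i$,
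\[\beta[\mathbb T_i]=(x_i-1)\otimes(\lambda_i-1)-(\lambda_i-1)\otimes(x_i-1)=r_i.\]
As $\sum_i[\mathbb T_i]=0$, the first assertion follows. We also see that, for $\kappa\in K_\ell$, the class $\sum_i\kappa_i[\mathbb T_i]$ lifts to $H_2(E;M)$.

Poincar\'e duality, combined with the involution $\gamma\mapsto\gamma^{-1}$ of $\kk\pi$, identifies $H_2(E;M)$ with $H^1(E,\partial E;M)$, where $M$ is now a left module. This is compatible with the augmentation $M\to\kk$. A class in $H^1(E,\partial E;M)$ is represented by a crossed homomorphism $\varphi\colon\pi\to M$ and elements $v_1,\dots,v_n\in M$ such that
\[\varphi(\gamma)=(\gamma-1)v_i\quad\text{for }\gamma\in\pi_1(\mathbb T_i).\]
The coboundaries are given by $\varphi(\gamma)=(\gamma-1)v$ and $v_i=v$. With trivial coefficients, the dual of $\sum_i\kappa_i[\mathbb T_i]$ is represented, up to sign, by $\varphi=0$ and $v_i=\kappa_i$. Our lift thus provides $(\varphi,v_1,\dots,v_n)$ with $v_i$ of augmentation $\kappa_i$.

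The rule $\gamma-1\mapsto\varphi(\gamma)$ defines a left linear map $I_\pi\to M$. It induces a left $P$--linear map $I\to M$ sending $X_i$ to $X_iv_i$ and $Y_i$ to $Y_iv_i$. After lifting the $v_i$ to $P$, this map is the reduction of $f$, which proves the statement for $f$. Conjugating the map $I_\pi\to M$ by the involution gives a right linear map, and proves the statement for $g$.
\end{proof}

\subsection{The graded ring of a link group}

Let $J=\gr R\subset T$ be the ideal of lowest degree terms of $R$, so that $T/J=\gr\kk\pi$. It is a Hopf ideal, because $T\to\gr\kk\pi$ is a morphism of Hopf algebras.

\begin{prop}\label{prop:link}
The ideal $J$ is generated by the relations of a Laplacian system. If $d_1,\dots,d_m$ are the degrees of its remaining relations, and $A_j=\kk\pi/I_\pi^j$ (with $A_j=0$ for $j\le0$), there are exact sequences of left $\pi$--modules, compatible as $j\geq1$ varies,
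\begin{equation}\label{eq:res}
0\to\bigoplus_\alpha A_{j-d_\alpha}\to A_{j-1}^n\to A_j\to\kk\to0.
\end{equation}
\end{prop}

\begin{proof}
We construct, by induction on $\ell$, a Laplacian system of level $\ell$ such that:
\begin{itemize}
\item[(a)] $J^{(\ell)}$ is generated by the part of $J$ of degree $<\ell$;
\item[(b)] $K_\ell$ consists of the vectors which are constant on the blocks of $\PP_\ell$;
\item[(c)] each relation $\rho_c$, of degree $j<\ell$, is the degree $j$ part of some $s_c\in R\cap I^j$ with $s_c\equiv\sum_{i\in c}r_i$ modulo $R^+$.
\end{itemize}
Note that (a) implies (L3). There is nothing to do for $\ell=2$. Suppose that level $\ell$ has been constructed, and write $B=T/J^{(\ell)}$.

\smallskip
\noindent\emph{Step 1: the old relations.} Let $R_0$ be the closed ideal generated by the elements $s_1,\dots,s_m$ attached by (c) to the remaining relations, and let $A'_j=P/(R_0+I^j)$. As for any presentation, the derivatives $D_is_\alpha$ give an exact sequence
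\[\bigoplus_\alpha A'_{j-d_\alpha}\to(A'_{j-1})^n\to A'_j\to\kk\to0.\]
So $a_j=\dim A'_j$ satisfies the Golod--Shafarevich inequality
\[a_j\ge1+na_{j-1}-\sum_\alpha a_{j-d_\alpha}.\]
By Proposition \ref{prop:inert}, the numbers $b_j=\dim B/B_{\ge j}$ satisfy the corresponding equality. Also $a_j\le b_j$, because $J^{(\ell)}\subset\gr R_0$. By induction on $j$, we get $a_j=b_j$. Hence $\gr R_0=J^{(\ell)}$, and the first map of the sequence is injective.

\smallskip
\noindent\emph{Step 2: the new relations.} The indicator vectors of the blocks indexing $\rho_1,\dots,\rho_m$ span $\kk^n/K_\ell$. Therefore $R\subset R_0+R^++I^\ell$. An inclusion $R\subset R_0+I^j$ implies $R^+\subset R_0+I^{j+1}$, so by induction $R\subset R_0+I^\ell$ and $R^+\subset R_0+I^{\ell+1}$. With Step 1, this proves one direction of the following equivalence, and the other one follows from (c). For $s\in I^\ell$,
\begin{equation}\label{eq:crit}
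s\in R^++I^{\ell+1}\iff\text{the degree $\ell$ part of $s$ vanishes in $B$.}
\end{equation}

For $\kappa\in K_\ell$, choose $s_\kappa\in R\cap I^\ell$ congruent to $\sum_i\kappa_ir_i$ modulo $R^+$, and let $\rho_\kappa\in B_\ell$ be its degree $\ell$ part. By \eqref{eq:crit}, the map $\kappa\mapsto\rho_\kappa$ is well defined and linear, with kernel $K_{\ell+1}$. Its image is $J_\ell/J^{(\ell)}_\ell$. For $c\in\PP_\ell$, write $s_c$ and $\rho_c$ for the elements attached to the indicator vector of $c$. Lemma \ref{lem:dual} gives $\sum_c\rho_c=0$.

\smallskip
\noindent\emph{Step 3: their first and last letters.} By \eqref{eq:block}, the operators $a\mapsto a_{[e,d]}$ are well defined on $B_\ell$ for $e,d\in\PP_\ell$. We claim that
\begin{equation}\label{eq:ends}
(\rho_c)_{[e,d]}=0\quad\text{whenever $e\ne c$ and $d\ne c$.}
\end{equation}
Take $f,v_i$ from Lemma \ref{lem:dual} for the indicator vector of $d$, and $g,w_i$ for that of $e$. Put $\epsilon_i=f(Y_i)-Y_iv_i$ and $\epsilon'_i=g(Y_i)-w_iY_i$; both lie in $R+I^{\ell-1}$. The map $\Theta=g\circ f$ satisfies
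\[\Theta(ab)=g(a)f(b)\qquad(a,b\in I).\]
It preserves the powers of $I$, and it induces $a\mapsto a_{[e,d]}$ in degree $\ell$.

We have $f(r_i)=r_iv_i+X_i\epsilon_i$ and $f(RI)\subset R$. As $f$ is left linear, $f(R)\subset R+I^\ell$. Likewise $g(R)\subset R+I^\ell$. It follows that $\Theta(R^+)\subset R^++I^{\ell+1}$. For $i\in c$, the series $v_i$ and $w_i$ have no constant term, so
\[\Theta(r_i)=w_ir_iv_i+w_iX_i\epsilon_i-\epsilon'_iX_iv_i\in R^++I^{\ell+1}.\]
Hence $\Theta(s_c)\in R^++I^{\ell+1}$, and \eqref{eq:ends} follows from \eqref{eq:crit}.

\smallskip
\noindent\emph{Step 4: the next level.} For $c\ne d$, set $N_{cd}=(\rho_c)_{[c,d]}\in B_\ell$. Applying \eqref{eq:ends} to the identity $\sum_c\rho_c=0$ gives $(\rho_c)_{[d,c]}=-N_{dc}$ and $(\rho_c)_{[c,c]}=0$. Therefore
\[\rho_c=\sum_{d\ne c}(N_{cd}-N_{dc}).\]
Since $J$ is a Hopf ideal, (a) shows that $\rho_c$ is primitive in $B$. The antipode thus sends $\rho_c$ to $-\rho_c$. As it reverses words, it sends $N_{cd}$ to $N_{dc}$, so these two elements vanish together. Finally,
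\[\rho_\kappa=\sum_{c\ne d}(\kappa_c-\kappa_d)N_{cd},\]
and the terms lie in distinct direct summands of $B_\ell$. So $K_{\ell+1}$ consists of the vectors of $K_\ell$ which are constant on the components of the graph $\Gamma_\ell$ defined by the $N_{cd}$.

Lift each $N_{cd}$ to $(T_\ell)_{[c,d]}$, lifting zero to zero, and use \eqref{eq:crit} to adjust $s_c$ by an element of $R^+$ so that (c) holds. This is the required system of level $\ell+1$.

\smallskip
The spaces $K_\ell$ stabilize. For large $\ell$ there are no new relations, so $J^{(\ell)}=J$ and $R_0=R$. Step 1 then gives \eqref{eq:res}.
\end{proof}

\begin{rem}
The graph $\Gamma_2$ is the linking graph of $L$ with coefficients in $\kk$. For the Borromean rings it has no edge, $\Gamma_3$ is a triangle, and $\gr\kk\pi$ has Hilbert series $(1-3t+2t^3)^{-1}$. The partitions may depend on the characteristic of $\kk$, and we need all characteristics below.
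\end{rem}

\subsection{Proof of Theorem \ref{thm:H3}}

Write $Q_j=\pi/\pi_j$. These groups are finitely generated and nilpotent, so their homology groups are finitely generated.

\smallskip
\noindent\emph{Rational coefficients.} Let $\mathfrak g=\bigoplus_j(\pi_j/\pi_{j+1})\otimes\Q$. Its enveloping algebra is $\gr\Q\pi$ \cite{Qu}, so $H_3(\mathfrak g)=0$ by Propositions \ref{prop:link} and \ref{prop:inert}. The rational homology of $Q_q$ is naturally that of its Malcev Lie algebra $\mathfrak m_q$ \cite{No}. The lower central series filters the complex $\Lambda^*\mathfrak m_q$, with associated graded complex $\Lambda^*(\mathfrak g/\mathfrak g_{\ge q})$. In weights $\le q$, the terms $\Lambda^2,\Lambda^3,\Lambda^4$ of the latter are those of $\mathfrak g$. Hence every $3$--cycle of $\mathfrak m_q$ is homologous to one of filtration $>q$. The filtration of $\Lambda^3\mathfrak m_k$ vanishes beyond $3k-3$. So $H_3(Q_q;\Q)\to H_3(Q_k;\Q)$ is zero for $q\ge3k-3$, which is the first assertion.

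\smallskip
\noindent\emph{Coefficients in $\kk=\mathbb F_p$.} For an inverse system $U=(U_j)$, where $U_j$ is a finite-dimensional $\kk Q_j$--module, put
\[h_i(U)=\varprojlim_jH_i(Q_j;U_j).\]
The terms are finite-dimensional, so short exact sequences of such systems give long exact sequences.

We claim that $h_i(U)=0$ for $i>0$ when $U_j=A_{j-d}$, with $d\ge0$ fixed. Fix $j_0>d$, write $Q=Q_{j_0}$, and let $\mathfrak a$ be the augmentation ideal of $\kk Q$. The transition map from $j$ to $j_0$ factors through
\[H_i(Q;\kk Q/\mathfrak a^{j-d})\to H_i(Q;\kk Q/\mathfrak a^{j_0-d}).\]
The ring $\kk Q$ is Noetherian, and $\mathfrak a$ has the Artin--Rees property \cite[Ch.~11]{Pa}: for a submodule $N'$ of a finitely generated right module $N$, and any $s_0$, one has $N'\cap N\mathfrak a^s\subset N'\mathfrak a^{s_0}$ for large $s$. Let $C_*$ be a resolution of $\kk$ by finitely generated free right modules. If $j$ is large and $c\in C_i$ satisfies $\partial c\in C_{i-1}\mathfrak a^{j-d}$, then $\partial c\in(\partial C_i)\mathfrak a^{j_0-d}$. So $c\in C_i\mathfrak a^{j_0-d}+\partial C_{i+1}$. The transition map is thus zero, which proves the claim.

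Splitting \eqref{eq:res} into two short exact sequences now gives $h_3(\kk)=0$. By finite-dimensionality, for every $j_0$ the map $H_3(Q_j;\mathbb F_p)\to H_3(Q_{j_0};\mathbb F_p)$ is zero for large $j$. Since $H_3(Q_{j_0})/p$ embeds in $H_3(Q_{j_0};\mathbb F_p)$, the image of $H_3(Q_j)$ then lies in $pH_3(Q_{j_0})$.

\smallskip
\noindent\emph{Conclusion.} The images of the $H_3(Q_q)$ in $H_3(Q_k)$ decrease with $q$ and are eventually finite. They therefore stabilize to a finite group $H$, reached at some $q=j_0$. By the previous paragraph, $H\subset pH$ for every prime $p$. Hence $H=0$.\qed

\section{From peripheral systems to string links}

\subsection{The fundamental class}

Let $L$ and $L'$ be links with exteriors $E$ and $E'$. Identify $\partial E$ with $\partial E'$ by matching meridians and preferred longitudes. The first paragraph of the next proof is the relative version of an argument of \cite{CGO}.

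\begin{prop}\label{prop:surgery}
Let $Q$ be a group, and $\Phi\colon E\cup_\partial-E'\to K(Q,1)$ a map whose restrictions to $E$ and $E'$ induce isomorphisms from the $k$th nilpotent quotients of their groups onto $Q$. If $\Phi$ sends the fundamental class to $0\in H_3(Q)$, then $L$ and $L'$ are the closures of string links with the same Milnor invariants of length $\le k$.
\end{prop}

\begin{proof}
In dimension $3$, oriented bordism coincides with homology. So $\Phi$ extends over a connected cobordism $W$ from $E$ to $E'$, which is a product along the boundary. Choose a handle decomposition of $W$ relative to $E$, without $0$-- or $4$--handles. Since $\pi\to Q$ is onto, for each $1$--handle there is a circle which runs once over it, misses the other handles, and is trivial in $Q$. Surgery on these circles replaces the $1$--handles by $2$--handles, and the map extends over the new cobordism. Do the same with the $3$--handles, starting from $E'$. Then $E'$ is obtained from $E$, relative to the boundary, by surgery on a framed link $C\subset E$. Its components are null-homotopic in the cobordism, so they represent elements of $\pi_k$.

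Choose a ball $\mathcal B\subset S^3$ which meets $L$ in a trivial string link, with one strand on each component. The complementary ball contains a string link $\sigma$ with closure $L$. Let $E_\sigma\subset E$ be its exterior, and $G=\pi_1(E_\sigma)$. The set $\mathcal B\cap E$ is a regular neighborhood of $n$ annuli in $\partial E$ and of $n-1$ arcs joining them. Hence $G\to\pi$ is onto, with kernel normally generated by the meridians of these arcs, and we can isotope $C$ into $E_\sigma$.

Since $G_k\to\pi_k$ is onto, the class in $G$ of a component of $C$ differs from an element of $G_k$ by a product of conjugates of meridians of the arcs and of their inverses. Each factor can be removed by pushing a finger of this component along a suitable path, and then across an arc. By general position, the path can be taken embedded and disjoint from the rest of $C$, so this is an isotopy of $C$ in $E$. We may therefore assume that all components of $C$ represent elements of $G_k$.

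The surgery leaves $\mathcal B$ untouched and turns $(S^3,L)$ into $(S^3,L')$. The complement of $\mathcal B$ is then again a ball, containing a string link $\sigma'$ with closure $L'$. Its exterior is obtained from $E_\sigma$ by surgery on $C$; let $G'$ be its group. The map $\pi_1(E_\sigma\setminus C)\to G/G_k$ kills the meridians and the longitudes of $C$. It thus induces a homomorphism $G'/G'_k\to G/G_k$, which is compatible with the inclusions of the common boundary of the two exteriors. Under the identifications of both groups with $F/F_k$, it is the identity. Each parallel of a strand, which is a curve on this boundary, has therefore the same class in $F/F_k$ for $\sigma$ and for $\sigma'$. As $k\ge2$, the preferred parallels are the same, and the result follows.
\end{proof}

\subsection{Proof of the Main Theorem}

We prove a more precise statement.

\begin{theo}\label{thm:finite}
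Let $L$ be a link with $n$ components.
\begin{enumerate}
\item For every $k$ there is an integer $q$ with the following property. If $L'$ and $L$ have equivalent $q$--nilpotent peripheral systems, then they are the closures of string links with the same Milnor invariants of length $\le k$.
\item There is an integer $q$ such that every link whose $q$--nilpotent peripheral system is equivalent to that of $L$ is link-homotopic to $L$.
\item For $n\ge2$, the links whose $(3n-3)$--nilpotent peripheral system is equivalent to that of $L$ fall into finitely many link-homotopy classes.
\end{enumerate}
\end{theo}

\begin{proof}
Let $q\ge k$, and fix a map $E\to K(\pi/\pi_q,1)$ inducing the projection. An equivalence between the $q$--nilpotent peripheral systems of $L'$ and $L$ gives a map $E'\to K(\pi/\pi_q,1)$. On each boundary torus, the two maps induce conjugate homomorphisms, so they are homotopic. We may thus assume that they agree on the boundary. The fundamental class of $E\cup_\partial-E'$ then gives an element of $H_3(\pi/\pi_q)$. Let $\delta(L')$ be its image in $H_3(\pi/\pi_k)$.

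For $q$ large, $\delta(L')=0$ by Theorem \ref{thm:H3}, and (1) follows from Proposition \ref{prop:surgery}. Taking $k\ge n$, the two string links are link-homotopic by \cite{HL1}, hence so are their closures. This is (2).

For (3), take $k=n$ and $q=3n-3$, and make the above choices once for each $L'$. By Theorem \ref{thm:H3}, the classes $\delta(L')$ lie in a finite group. If $\delta(L')=\delta(L'')$, the fundamental class of $E'\cup_\partial-E''$ maps to $\delta(L'')-\delta(L')=0$. So $L'$ and $L''$ are link-homotopic, again by Proposition \ref{prop:surgery} and \cite{HL1}.
\end{proof}

Part (1) gives the implication i$\Rightarrow$ii of the Main Theorem, Lemmas \ref{lem:23} and \ref{lem:31} give ii$\Rightarrow$iii$\Rightarrow$i, and part (2) gives the final assertion.

\begin{rem}
Nilpotent peripheral systems are not themselves link-homotopy invariants, as the Whitehead link shows, so the final assertion of the Main Theorem has no converse. In Theorem \ref{thm:finite}(2), for $n\ge2$, one may take any $q\ge n$ for which $H_3(\pi/\pi_q)\to H_3(\pi/\pi_n)$ is zero. Because of torsion, our proof does not bound this integer in terms of $n$ alone. We do not know whether one value of $q$ works for all $n$--component links.
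\end{rem}

\end{document}
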